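\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\W{\mathcal W}
\def\CW{\overline{\mathcal W}}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\pt{\partial}
\def\Cp{\mathrm{Cap}}
\def\II{\mathrm{II}}
\def\one{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Szeg\H{o}-type bounds without convexity]{Szeg\H{o}-type bounds for the anisotropic $p$-capacity: non-convex sets and the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the anisotropic $p$-capacity ($1<p<n$) of a smooth compact set $K\subset\R^n$ ($n\geq3$) by the $L^{q-1}$ norm of the positive part of its anisotropic mean curvature, with the sharp constant. For arbitrary $K$ the bound holds if and only if $q\geq\max\{2,p\}$. For star-shaped $F$-mean convex $K$, the class considered by Li and Xiong, it holds if and only if $q\geq\max\{2,\min\{p,n-1\}\}$. The new exponents come from a Steiner inequality for the parallel sets of an arbitrary smooth connected set. This inequality extends Szeg\H{o}'s bound by the Steiner polynomial from convex to connected sets. It also extends Topping's mean width inequality to all dimensions and all Minkowski norms.
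\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A classical way to estimate the capacity of a conductor is through the geometry of its boundary. In 1931 Szeg\H{o} \cite{Sze31} bounded the electrostatic capacity of a convex body in $\R^3$ by its total mean curvature, and more precisely by an expression in its Steiner polynomial; see also \cite{PS51}. Later versions of the first bound replace convexity by weaker hypotheses under which a curvature flow is available. In this paper we remove these hypotheses for the anisotropic $p$-capacity, and we determine which powers of the mean curvature control it.

Let $n\geq3$ and let $F$ be a Minkowski norm on $\R^n$. This means that $F$ is a norm, smooth away from the origin, with $D^2(F^2)$ positive definite there. For $1\leq p<n$, the \emph{anisotropic $p$-capacity} of a compact set $K$ is
\[
\Cp_{F,p}(K)=\inf\Big\{\int_{\R^n}F^p(D\phi)\,dx:\ \phi\in C_c^\infty(\R^n),\ \phi\geq1\text{ on }K\Big\}.
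\]
Let $F^0$ be the dual norm and $\W=\{F^0<1\}$. By a \emph{Wulff ball} we mean a set $x_0+r\CW$ with $r>0$.

By a \emph{smooth compact set} we mean the closure $K$ of a non-empty bounded open set with smooth boundary. It need not be connected. Let $\nu$ be its outward unit normal and $d\mu$ the area element of $\pt K$. Put
\[
\nu_F=DF(\nu),\qquad d\mu_F=F(\nu)\,d\mu,\qquad |\pt K|_F=\int_{\pt K}d\mu_F .
\]
The eigenvalues $\kappa_1\leq\dots\leq\kappa_{n-1}$ of $d\nu_F$ are the anisotropic principal curvatures. We write $\sigma_k$ for their $k$th elementary symmetric function, $H_F=\sigma_1$ for the anisotropic mean curvature, and $H_F^+=\max\{H_F,0\}$. We call $K$ \emph{$F$-mean convex} if $H_F>0$, and \emph{star-shaped} if $\langle x-x_0,\nu\rangle>0$ on $\pt K$ for some $x_0$. Finally we set
\[
\omega=|\pt\W|_F=n|\W|,\quad c_{n,p}=\Big(\frac{n-p}{p-1}\Big)^{p-1},\quad
\M_\alpha(K)=\int_{\pt K}\Big(\frac{H_F^+}{n-1}\Big)^{\alpha}d\mu_F .
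\]

Using the inverse anisotropic mean curvature flow of \cite{Xia17}, Li and Xiong \cite{LX22} proved that a star-shaped $F$-mean convex set satisfies
\begin{equation}\label{eq-LX}
\Cp_{F,p}(K)\leq c_{n,p}\,\M_{q-1}(K)^{\frac{p-1}{q-1}}\,|\pt K|_F^{\frac{q-p}{q-1}}
\end{equation}
when $2\leq p=q<n$ or $1<p\leq2\leq q<n$. By H\"older's inequality, \eqref{eq-LX} becomes stronger as $q$ decreases. Our first result needs neither geometric hypothesis.

\begin{thm}\label{thm1}
Let $K\subset\R^n$ be a smooth compact set, $1<p<n$ and $q\geq\max\{2,p\}$. Then
\begin{equation}\label{eq-main}
\Cp_{F,p}(K)\leq c_{n,p}\,\M_{q-1}(K)^{\frac{p-1}{q-1}}\,\Cp_{F,1}(K)^{\frac{q-p}{q-1}} .
\end{equation}
If $\R^n\setminus K$ is connected, equality holds if and only if $K$ is a Wulff ball.
\end{thm}

\begin{rem}
We always have $\Cp_{F,1}(K)\leq|\pt K|_F$. So Theorem~\ref{thm1} implies \eqref{eq-LX} for every smooth compact set. For star-shaped $F$-mean convex sets we have $\Cp_{F,1}(K)=|\pt K|_F$ (see Section~\ref{sec6}), and \eqref{eq-main} coincides with \eqref{eq-LX}.
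\end{rem}

\begin{rem}
For $F(\xi)=|\xi|$, inequality \eqref{eq-LX} is due to Freire and Schwartz \cite{FS14} for $p=2$ and outer-minimizing mean convex sets, and to Xiao \cite{Xiao17} for star-shaped mean convex sets. The isotropic case of \eqref{eq-main} is close to what the weak inverse mean curvature flow gives; compare \cite{BM08,BPP24}. For general $F$ and arbitrary smooth domains, Xia and Yin \cite{XY22} proved a different sharp inequality, which relates $\Cp_{F,p}$ to $\int|H_F|^p\,d\mu_F$.
\end{rem}

Next we turn to connected sets, for which more is true. Let $\Gamma_k=\{\kappa\in\R^{n-1}:\sigma_1,\dots,\sigma_k>0\}$, with $\Gamma_0=\R^{n-1}$ and $\sigma_0=1$. Define
\[
\A_k(K)=\int_{\{x\in\pt K:\ \kappa(x)\in\Gamma_k\}}\sigma_k\,d\mu_F,\qquad
S_K(t)=\sum_{k=0}^{n-2}\A_k(K)\,t^k+\omega\,t^{n-1}.
\]
Thus $\A_0=|\pt K|_F$ and $\A_1=\int_{\pt K} H_F^+\,d\mu_F$. Maclaurin's inequality gives
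\begin{equation}\label{eq-Mac}
\A_k(K)\leq\binom{n-1}{k}\M_k(K),\qquad k\geq1 .
\end{equation}
If $K$ is convex, $S_K(t)$ is the Steiner polynomial $|\pt(K+t\CW)|_F$.

\begin{thm}\label{thm2}
Let $K\subset\R^n$ be a connected smooth compact set. Then
\begin{equation}\label{eq-Steiner}
|K+t\CW|\leq|K|+\int_0^tS_K(\tau)\,d\tau\qquad\text{for all }t\geq0 .
\end{equation}
Moreover, for $1<p<n$,
\begin{equation}\label{eq-Szego}
\Cp_{F,p}(K)\leq\Big(\int_0^\infty S_K(t)^{-\frac1{p-1}}\,dt\Big)^{1-p},
\end{equation}
with equality if and only if $K$ is a Wulff ball.
\end{thm}

\begin{rem}
For convex $K$, \eqref{eq-Steiner} is an identity, and \eqref{eq-Szego} is the bound of Szeg\H{o} \cite{Sze31} in the anisotropic form given in \cite{LX22}. The planar model for \eqref{eq-Steiner} is Sz.-Nagy's inequality for parallel sets \cite{SzN59}.
\end{rem}

In dimension three, only the area and the total positive mean curvature enter.

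\begin{corr}\label{corr1}
Let $K\subset\R^3$ be a connected smooth compact set and $1<p<3$. Then
\begin{equation}\label{eq-3d}
\Cp_{F,p}(K)\leq\Big(\int_0^\infty\Big(|\pt K|_F+t\int_{\pt K}H_F^+\,d\mu_F+\omega t^2\Big)^{-\frac1{p-1}}dt\Big)^{1-p},
\end{equation}
with equality if and only if $K$ is a Wulff ball.
\end{corr}

\begin{rem}
The Bray--Miao type bound of \cite{LX22} was improved by H.~Li, R.~Li and Xiong \cite[Theorems~5 and~6]{LLX23}. They treat connected boundaries when $F$ is Euclidean, and star-shaped $F$-mean convex sets in general. Put $A=|\pt K|_F$ and $s=(4\omega)^{-1}\int H_F^2\,d\mu_F-1$. For $s>0$ their bound is
\[
c_{3,p}\,\omega^{\frac{p-1}2}(As)^{\frac{3-p}2}\Big(\int_0^{s^{b}}(1+r^{1/b})^{-1/2}\,dr\Big)^{1-p},\qquad b=\frac{3-p}{2(p-1)} .
\]
Let $\widetilde S(t)=A+t\,(A\int H_F^2\,d\mu_F)^{1/2}+\omega t^2$, so that $(\widetilde S')^2=4\omega(\widetilde S+As)$. The substitution $r=(As/\widetilde S(t))^b$ shows that their bound equals $(\int_0^\infty\widetilde S^{-1/(p-1)}dt)^{1-p}$. By the Cauchy--Schwarz inequality, \eqref{eq-3d} is therefore strictly better unless $K$ is a Wulff ball.
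\end{rem}

Letting $t\to\infty$ in \eqref{eq-Steiner} leads to our third result. Let $h_K$ be the support function of $K$, and define the \emph{anisotropic mean radius}
\[
w_F(K)=\frac1\omega\int_{\pt\W}h_K(\nu)\,d\mu .
\]
For the Euclidean norm this is half the mean width.

\begin{thm}\label{thm3}
Let $K\subset\R^n$ be a connected smooth compact set. Then
\begin{equation}\label{eq-width}
\omega\,w_F(K)\leq\frac{\A_{n-2}(K)}{n-1}\leq\M_{n-2}(K).
\end{equation}
For every $1<p<n$ we have
\begin{equation}\label{eq-areafree}
\Cp_{F,p}(K)\leq c_{n,p}\,\omega\,\Big(\frac{\M_{n-2}(K)}{\omega}\Big)^{n-p},
\end{equation}
and \eqref{eq-main} holds with $q=n-1$. If $\R^n\setminus K$ is connected, equality in either capacity bound holds if and only if $K$ is a Wulff ball.
\end{thm}

\begin{rem}
For $n=3$ and $F(\xi)=|\xi|$, \eqref{eq-width} is a recent theorem of Topping \cite[Theorem~1.4]{Top26}, extended to immersed surfaces by Miura \cite{Miu26}. Topping's proof uses the mean-convex hull and a Crofton formula. For the Euclidean norm and embedded spheres with $\kappa\in\Gamma_{n-2}$, \eqref{eq-width} is implicit in the work of J.~Li and X.~Li \cite{LL26a}. As far as we know, the general case is new.
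\end{rem}

Last, we show that these exponents cannot be improved.

\begin{thm}\label{thm4}
Fix a Minkowski norm $F$ on $\R^n$, $1<p<n$ and $q>1$.
\begin{enumerate}
\item Inequality \eqref{eq-main} holds for all smooth compact sets if and only if $q\geq\max\{2,p\}$.
\item Inequality \eqref{eq-LX} holds for all star-shaped $F$-mean convex smooth compact sets if and only if
\[
q\geq\max\{2,\min\{p,n-1\}\}.
\]
\end{enumerate}
Outside these ranges the inequalities fail with any constant in place of $c_{n,p}$.
\end{thm}

\begin{rem}
The proof of (2) applies to every connected $K$ with $\Cp_{F,1}(K)=|\pt K|_F$. For other connected sets we prove \eqref{eq-main} when $q\geq\max\{2,p\}$ or $q=n-1$, and we make no claim when $n-1<q<p$.
\end{rem}

The capacity bounds come from test functions with prescribed level sets, as in \cite{Sze31,PS51,LX22}. For Theorem~\ref{thm1} we use the level sets of the $s$-capacitary potential and let $s\to1$. The monotonicity formula involved goes back to Agostiniani, Fogagnolo and Mazzieri \cite{AFM22} and, for general $F$, to Xia and Yin \cite{XY22}. We include a proof of the version we need.

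For Theorem~\ref{thm2} we count the connected components of the intersections of $K$ with Wulff balls and with half-spaces. Counting components of half-space sections by boundary Morse theory was used by J.~Li and X.~Li \cite{LL26a,LL26b} in their work on the Minkowski inequality. The key point here is a comparison between the two counts: a saddle that joins two components in its tangent half-space also joins two components in every sufficiently large tangent Wulff ball.

Section~\ref{sec2} collects background material. Sections~\ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6} contain the proofs of Theorems~\ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}, in this order. From now on we write $m=n-1$, and repeated indices are summed.

\section{Preliminaries}\label{sec2}

\subsection{Anisotropic $p$-capacity}

Call a Lipschitz function $f$ \emph{admissible} for $K$ if $f=1$ on $K$, $f\to0$ at infinity and $Df\in L^p$. By truncation and mollification, $\Cp_{F,p}(K)$ is the infimum of $\int F^p(Df)\,dx$ over admissible functions. It follows that filling in the bounded components of $\R^n\setminus K$ does not change the capacity. For a Wulff ball of radius $r$ we have
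\begin{equation}\label{eq-ball}
\Cp_{F,p}=c_{n,p}\,\omega r^{n-p},\qquad \Cp_{F,1}=\omega r^m,\qquad \M_\alpha=\omega r^{m-\alpha}.
\end{equation}
Hence Wulff balls give equality in all the bounds of Section~\ref{sec1}.

The next result is in \cite[Theorem~3.1, Remark~3.1, Proposition~3.1]{XY22}; see also \cite{HKM06} for the strong maximum principle and \cite{Lie88} for boundary regularity.

\begin{prop}\label{prop-potential}
Let $K$ be a smooth compact set such that $U=\R^n\setminus K$ is connected, and let $1<s<n$. There is a unique weak solution $u\in C^1(\overline U)$ of
\[
\dv\big(F^{s-1}(Du)DF(Du)\big)=0\ \text{ in }U,\qquad u|_{\pt K}=1,\qquad u\to0\ \text{ at infinity}.
\]
It satisfies $\Cp_{F,s}(K)=\int_UF^s(Du)\,dx$, $0<u<1$ in $U$, and $Du\neq0$ on $\pt K$. It is smooth on $\{x\in\overline U:Du\neq0\}$. At infinity, $u$ is comparable to $|x|^{-\frac{n-s}{s-1}}$ and $|Du|=O(|x|^{-\frac{m}{s-1}})$.
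\end{prop}

We call $u$ the \emph{$s$-capacitary potential} and extend it by $1$ to $K$. The admissible class is convex, and the norm $\|F(Df)\|_{L^s}$ is uniformly convex. So every minimizing sequence $f_j$ satisfies $Df_j\to Du$ in $L^s$, and then $f_j\to u$ in $L^{ns/(n-s)}$.

\subsection{Anisotropic geometry of hypersurfaces}

We use the standard relations
\begin{equation}\label{eq-dual}
\begin{gathered}
\langle x,\xi\rangle\leq F^0(x)F(\xi),\qquad DF^0(DF(\xi))=\xi/F(\xi),\\
x=F^0(x)\,DF(DF^0(x)).
\end{gathered}
\end{equation}
On $T_x\pt K$, the endomorphism $A_F=D^2F(\nu)$ is positive definite and $d\nu_F=A_F\,d\nu$. Put
\[
\hat g(X,Y)=\langle A_F^{-1}X,Y\rangle,\qquad \II(X,Y)=\langle d\nu(X),Y\rangle=\hat g(d\nu_F(X),Y).
\]
So $d\nu_F$ is self-adjoint with respect to $\hat g$. The map
\[
\Psi(x,\tau)=x+\tau\nu_F(x),\qquad (x,\tau)\in\pt K\times\R,
\]
has Jacobian $F(\nu)Q_x(\tau)$, where
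\[
Q_x(\tau)=\prod_{i=1}^m(1+\tau\kappa_i(x))=\sum_{k=0}^m\sigma_k\tau^k .
\]

We also need the anisotropic Alexandrov theorem \cite{HLMG09}: a closed connected embedded hypersurface with constant $H_F$ is the boundary of a Wulff ball.

\subsection{Morse theory of height and distance functions}\label{sec2.3}

On a smooth compact set $K$ we consider the functions
\[
g_\theta(z)=-\langle z,\theta\rangle\quad(\theta\in\mathbb S^m),\qquad g_y(z)=F^0(y-z)\quad(y\notin\pt K).
\]
If $g$ is one of them, a critical point $x$ of $g|_{\pt K}$ is called \emph{inward} if $Dg(x)$ is a negative multiple of $\nu(x)$.

The critical points of $g_\theta|_{\pt K}$ are given by $\nu(x)=\pm\theta$, and the Hessian there is $\pm\II$. The inward ones are those with $\nu(x)=\theta$.

The critical points of $g_y|_{\pt K}$ are given by $y=\Psi(x,\tau)$ with $\tau\neq0$, and the critical value is $|\tau|$. The inward ones are those with $\tau>0$. Differentiating the second relation in \eqref{eq-dual} gives $D^2F^0(\nu_F)=\hat g/F(\nu)$ on $T_x\pt K$. Hence
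\begin{equation}\label{eq-Hess}
\operatorname{Hess}(g_y|_{\pt K})=\frac{\hat g+\tau\,\II}{|\tau|F(\nu)}\qquad\text{at }x .
\end{equation}
In particular, the index of $x$ is the number of negative factors of $Q_x(\tau)$.

\begin{lem}\label{lem-generic}
For almost every $\theta$ and almost every $y$, the restrictions of $g_\theta$ and $g_y$ to $\pt K$ are Morse functions with pairwise distinct critical values.
\end{lem}

\begin{proof}
Sard's theorem, applied to $\pm\nu$ and to $\Psi$, gives the Morse property on an open set of parameters of full measure. Locally in this set, there are finitely many critical points $x_j$, and they depend smoothly on the parameter.

The gradient of $y\mapsto g_y(x_j(y))$ is $DF^0(y-x_j)$. If two critical points have the same critical value, the two gradients differ, by the last relation in \eqref{eq-dual}. So coincidences occur only on a countable union of hypersurfaces. For $g_\theta$ we let $\theta$ range over $\R^n\setminus\{0\}$ and argue in the same way, the gradients being $-x_j$.
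\end{proof}

Let $g$ be a function as in Lemma~\ref{lem-generic}. Morse theory on manifolds with boundary \cite{JR72,Lau11} describes the sets $K\cap\{g\leq t\}$ as $t$ increases. If $g=g_y$ with $y\in K$, they start from the point $y$; otherwise they start from the empty set. After that, their homotopy type changes only at inward critical points. At an inward critical point of index $k$, a $k$-cell is attached along the descending directions of $g|_{\pt K}$.

Let $x$ be an inward critical point of index one. Let $\zeta$ be any curve in $\pt K$ with $\zeta(0)=x$ and $\operatorname{Hess}(g|_{\pt K})(\zeta'(0),\zeta'(0))<0$. For small $\epsilon>0$, the points $\zeta(\pm\epsilon)$ lie in the two local components of $K\cap\{g<g(x)\}$ at $x$. We say that $x$ is \emph{merging} for $g$ if they lie in different components of the whole set $K\cap\{g<g(x)\}$.

Thus the number $b(t)$ of components of $K\cap\{g\leq t\}$ increases by one at each inward critical point of index zero. It decreases by one at each merging point, and it does not change at any other critical point of $g|_{\pt K}$.

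\section{Proof of Theorem \ref{thm1}}\label{sec3}

Filling in the bounded components of the complement does not increase $\M_\alpha$. So we may assume that $U=\R^n\setminus K$ is connected.

\subsection{A monotonicity formula}

Fix $1<s<n$, let $u$ be the $s$-capacitary potential, and put
\[
v=u^{-\frac{s-1}{n-s}},\qquad P=F(Dv),\qquad X=v^{-m}P^{s-1}DF(Dv),
\]
with $X=0$ where $Dv=0$. By Proposition~\ref{prop-potential}, $v$ is proper on $\overline U$, $P$ is bounded, and $\dv X=0$ weakly in $U$. For $t\geq1$ and $\alpha>0$ let
\[
\Sigma_t=\{v=t,\ Dv\neq0\},\qquad J_\alpha(t)=t^{-m}\int_{\Sigma_t}P^\alpha\,d\mu_F .
\]
Test $\dv X=0$ with functions of $v$ and use the co-area formula. This shows that $J_{s-1}$ is almost everywhere constant. Computing $\int_UF^s(Du)\,dx$ by the co-area formula identifies the constant:
\begin{equation}\label{eq-flux}
J_{s-1}(t)=\Cp_{F,s}(K)/c_{n,s}\qquad\text{for a.e. }t\geq1 .
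\end{equation}

\begin{prop}\label{prop-mono}
If $\alpha\geq s$, then $J_\alpha(t)\leq\M_\alpha(K)$ for all $t\geq1$.
\end{prop}

\begin{proof}
We first compute on $\{Dv\neq0\}$, with the derivatives of $F$ evaluated at $Dv$. Put $\dot P=F_kP_k$ and
\[
a_{ij}=P^{s-1}F_{ij}+(s-1)P^{s-2}F_iF_j .
\]
The matrix $a$ is positive definite, and $\langle aDP,Dv\rangle=(s-1)P^{s-1}\dot P$. The matrix $(F_{ik}v_{kj})$ has eigenvalues $0,\kappa_1,\dots,\kappa_m$, where $\kappa_i$ are the anisotropic principal curvatures of the level set. The equation $\dv X=0$ can be written in either of the forms
\begin{equation}\label{eq-v}
\pt_i(P^{s-1}F_i)=\frac{mP^s}{v},\qquad H_F=\frac{mP}{v}-(s-1)\frac{\dot P}{P}.
\end{equation}
Differentiate the first form in $x_k$, multiply by $F_k$, and use $P_j=F_kv_{kj}$. This gives
\[
\dv(aDP)=\frac{msP^{s-1}\dot P}{v}-\frac{mP^{s+1}}{v^2}+P^{s-1}\sum_i\kappa_i^2+(s-1)P^{s-2}F_{kl}P_kP_l .
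\]
Write $\sum\kappa_i^2=H_F^2/m+\sum(\kappa_i-H_F/m)^2$ and substitute the second form of \eqref{eq-v} into $H_F^2/m$. With $\gamma=\frac{ms}{s-1}-2$ we obtain
\begin{equation}\label{eq-Bochner}
\begin{split}
v^\gamma\dv(v^{-\gamma}aDP)={}&P^{s-1}\sum_i\Big(\kappa_i-\frac{H_F}m\Big)^2+(s-1)P^{s-2}F_{kl}P_kP_l\\
&+\frac{(s-1)^2}{m}P^{s-3}\dot P^2\ \geq0 .
\end{split}
\end{equation}

Let $\Phi:[0,\infty)\to[0,\infty)$ be smooth and convex, and suppose that it vanishes near $0$. The vector fields $\Phi(P)X$ and $Y=v^{-\gamma}aD(\Phi(P))$ are smooth on $\overline U$ and supported in $\{Dv\neq0\}$. So the divergence theorem applies to them between any two levels of $v$. Since $\Phi',\Phi''\geq0$, \eqref{eq-Bochner} gives $\dv Y\geq0$. The flux of $\Phi(P)X$ through $\Sigma_t$ is
\[
I(t)=t^{-m}\int_{\Sigma_t}\Phi(P)P^{s-1}\,d\mu_F .
\]
This is a smooth function of $t\geq 1$, and it is bounded by \eqref{eq-flux}. As $\dv X=0$, we have
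\[
I'(t)=t^{-m}\int_{\Sigma_t}\Phi'(P)P^{s-2}\dot P\,d\mu_F=\frac{t^{\gamma-m}}{s-1}\int_{\Sigma_t}\langle Y,\nu\rangle\,d\mu .
\]
Hence $t^{m-\gamma}I'(t)$ is non-decreasing. Note that $\gamma-m=\frac m{s-1}-2>-1$. If $I'$ were positive somewhere, $I$ would therefore be unbounded. So $I'\leq0$ on $[1,\infty)$.

Since $\alpha-s+1\geq1$, we can let $\Phi(r)\to r^{\alpha-s+1}$ in $C^1_{\rm loc}(0,\infty)$. As $P>0$ on $\pt K$, Fatou's lemma gives $J_\alpha(t)\leq J_\alpha(1)$. In view of \eqref{eq-v}, the inequality $I'(1)\leq0$ becomes
\[
\int_{\pt K}P^\alpha\,d\mu_F\leq\int_{\pt K}P^{\alpha-1}\frac{H_F}m\,d\mu_F .
\]
By H\"older's inequality, $J_\alpha(1)\leq\M_\alpha(K)$.
\end{proof}

\subsection{The inequality}

Take $1<s<p$ and write $v_s,P_s,X_s$ for the objects above. The function $f_s=v_s^{-\frac{n-p}{p-1}}$ is admissible, and the co-area formula gives
\[
\int_UF^p(Df_s)\,dx=\Big(\frac{n-p}{p-1}\Big)^p\int_1^\infty t^{-\frac m{p-1}}J_{p-1}(t)\,dt .
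\]
Put $\alpha=\max\{q-1,s\}$ and $\vartheta=\frac{p-s}{\alpha-s+1}$. Since $q\geq p$, we have $0<\vartheta\leq1$. H\"older's inequality gives $J_{p-1}\leq J_{s-1}^{1-\vartheta}J_\alpha^{\vartheta}$. By \eqref{eq-flux} and Proposition~\ref{prop-mono},
\begin{equation}\label{eq-test}
\Cp_{F,p}(K)\leq\int_UF^p(Df_s)\,dx\leq c_{n,p}\Big(\frac{\Cp_{F,s}(K)}{c_{n,s}}\Big)^{1-\vartheta}\M_\alpha(K)^\vartheta .
\end{equation}
Now let $s\to1$. Since $q\geq2$, we have $\alpha\to q-1$ and $\vartheta\to\frac{p-1}{q-1}$. Also $c_{n,s}\to1$. Using a fixed smooth test function in the definition of capacity, we see that $\limsup_{s\to1}\Cp_{F,s}(K)\leq\Cp_{F,1}(K)$. This proves \eqref{eq-main}.

\subsection{The equality case}

Suppose that equality holds in \eqref{eq-main}. By \eqref{eq-test}, the functions $f_s$ form a minimizing family for $\Cp_{F,p}(K)$ as $s\to1$. So $f_s$ converges strongly to the $p$-capacitary potential.

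Let $v$ and $P$ now be the functions associated with that potential, and let $\Omega=\{x\in U:Dv\neq0\}$. Along a sequence $s\to1$ we have $v_s\to v$ and $Dv_s\to Dv$ almost everywhere. Hence $X_s\to v^{-m}DF(Dv)$ almost everywhere in $\Omega$. Since $v_s\geq1$ and $s<p$, we have $|X_s|\leq CF(Df_s)^{s-1}$. Thus $X_s$ is bounded in $L^2_{\rm loc}$ for $s$ near $1$, and the convergence holds in $L^1_{\rm loc}(\Omega)$. Therefore
\[
\dv\big(v^{-m}DF(Dv)\big)=0\qquad\text{in }\Omega .
\]
We also have $\dv(v^{-m}P^{p-1}DF(Dv))=0$. Comparing the two equations gives $\dot P=0$ in $\Omega$.

So $P$ is constant along the integral curves of the bounded vector field $DF(Dv)$. The curve starting at $x\in\pt K$ therefore stays in $\Omega$ for all times $t>0$, and $v=1+tP(x)$ along it. For a component $\Sigma$ of $\pt K$, the flow map $\Sigma\times[0,\infty)\to\overline U$ is a proper local diffeomorphism. It is onto because $\overline U$ is connected. Hence $\pt K=\Sigma$ and $\Omega=U$.

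Multiply \eqref{eq-Bochner}, with $s=p$, by $v^{-\gamma}$ and integrate over $\{1<v<2\}$. The boundary terms vanish because $\dot P=0$. So $F_{kl}P_kP_l=0$ there, which means that $DP$ is parallel to $Dv$. Together with $\dot P=0$ this gives $DP=0$. By \eqref{eq-v}, $H_F=mP$ is constant on $\pt K$. Thus $K$ is a Wulff ball. The converse follows from \eqref{eq-ball}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{An algebraic lemma}

\begin{lem}\label{lem-alg}
Let $\kappa_1\leq\dots\leq\kappa_m$ be real numbers and $\tau\geq0$. Put
\[
Q(\tau)=\prod_{i=1}^m(1+\tau\kappa_i),\qquad T(\tau)=\sum_{k=0}^{m-1}\one_{\Gamma_k}(\kappa)\,\sigma_k(\kappa)\,\tau^k .
\]
\begin{enumerate}
\item If $\kappa_2>0$, then $Q(\tau)\leq T(\tau)+\sigma_m\tau^m$.
\item If $\kappa_1\leq0$ and $1+\tau\kappa_1>0$, then $Q(\tau)\leq T(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma_k'=\sigma_k(\kappa_2,\dots,\kappa_m)>0$ for $k\leq m-1$. Then
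\[
\sigma_k=\sigma_{k-1}'\big(\kappa_1+\sigma_k'/\sigma_{k-1}'\big),\qquad 1\leq k\leq m-1.
\]
By Newton's inequalities, $\sigma_k'/\sigma_{k-1}'$ decreases in $k$. So $\sigma_k>0$ implies $\kappa\in\Gamma_k$. Hence $\sigma_k\leq\one_{\Gamma_k}(\kappa)\sigma_k$ for $k\leq m-1$, and (1) follows.

(2) For a real polynomial $R$ with $R(0)>0$, let $R^*$ be the polynomial obtained by deleting its first non-positive coefficient and all later ones. We claim that $R(\tau)\leq R^*(\tau)$ whenever $R$ has only real roots and is positive on $[0,\tau]$.

We use induction on the degree, the claim being clear for constants. Since the roots are real, $R'/R$ is non-increasing on $[0,\tau]$. If $R'(0)\leq0$, then $R(\tau)\leq R(0)=R^*(\tau)$. Otherwise $R'$ has only real roots and $(R')^*=(R^*)'$. Let $r\in[0,\tau]$. If $R'(r)\leq0$, then clearly $R'(r)\leq(R^*)'(r)$. If $R'(r)>0$, then $R'>0$ on $[0,r]$, and the same inequality holds by induction. Integrating in $r$ proves the claim.

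In case (2), $Q$ is positive on $[0,\tau]$. Moreover $\kappa\notin\Gamma_m$, because $\Gamma_m$ is the positive orthant. So $Q^*=T$, and the claim applies.
\end{proof}

\subsection{The volume of parallel sets}

For $x\in\pt K$ and $\tau>0$ put
\[
\Pi_x=\{z:\langle z-x,\nu(x)\rangle>0\},\qquad B_{x,\tau}=\{z:F^0(\Psi(x,\tau)-z)<\tau\}.
\]
The first relation in \eqref{eq-dual} and $\langle\nu_F,\nu\rangle=F(\nu)$ give
\begin{equation}\label{eq-nest}
B_{x,\tau}\subset\Pi_x .
\end{equation}

Suppose that $\kappa_1(x)<0<\kappa_2(x)$. Choose a curve $\zeta_x$ in $\pt K$ with $\zeta_x(0)=x$ such that $\zeta_x'(0)$ is an eigenvector for $\kappa_1$. Then $\zeta_x(\pm\epsilon)\in\Pi_x$ for small $\epsilon>0$. Let $E_1$ be the set of those $x$ for which these two points lie in different components of $K\cap\Pi_x$. Put
\[
E_0=\{x\in\pt K:\kappa_1(x)>0\},\qquad E=E_0\cup E_1 .
\]
Locally, $\zeta_x$ can be chosen continuously in $x$, and $\epsilon$ uniformly. A path in $K\cap\Pi_x$ also lies in $K\cap\Pi_{x'}$ for $x'$ near $x$. So $E_1$ is relatively closed in the open set $\{\kappa_1<0<\kappa_2\}$. In particular it is a Borel set.

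\medskip\noindent\emph{Step 1: half-spaces.}
Let $\theta$ be as in Lemma~\ref{lem-generic}. The inward critical points of $g_\theta$ of index zero are the points of $E_0\cap\nu^{-1}(\theta)$. The merging points are those of $E_1\cap\nu^{-1}(\theta)$. Since $K$ is connected, $b(t)=1$ for large $t$. Hence
\[
\#\big(E_0\cap\nu^{-1}(\theta)\big)-\#\big(E_1\cap\nu^{-1}(\theta)\big)=1 .
\]
The map $\nu_F:\pt K\to\pt\W$ preserves the unit normal. Its Jacobian is $\sigma_m$, which is positive on $E_0$ and negative on $E_1$. The area formula therefore gives
\begin{equation}\label{eq-degree}
\int_E\sigma_m\,d\mu_F=\omega .
\end{equation}

\medskip\noindent\emph{Step 2: Wulff balls.}
Define two subsets of $\pt K\times(0,\infty)$ by
\[
D_0=\{(x,\tau):1+\tau\kappa_1(x)>0\},\qquad D_1=\{(x,\tau):x\in E_1,\ 1+\tau\kappa_1(x)<0\},
\]
and let $D=D_0\cup D_1$. Then $Q_x(\tau)$ is positive on $D_0$ and negative on $D_1$. Fix $t>0$. Let $y$ be as in Lemma~\ref{lem-generic} and such that $t$ is not a critical value of $g_y|_{\pt K}$. This excludes only a null set of $y$. Put
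\[
N_i(y)=\#\{(x,\tau)\in D_i:\ \tau\leq t,\ \Psi(x,\tau)=y\},\qquad i=0,1 .
\]
By \eqref{eq-Hess}, $N_0(y)$ is the number of inward critical points of $g_y$ of index zero below the level $t$.

We claim that each pair $(x,\tau)$ counted by $N_1(y)$ gives a merging point of $g_y$. By \eqref{eq-Hess}, $x$ has index one and $\zeta_x'(0)$ is a negative direction. So $\zeta_x(\pm\epsilon)$ lie in $K\cap\{g_y<\tau\}=K\cap B_{x,\tau}$. Since $x\in E_1$, these two points cannot be joined in $K\cap\Pi_x$. By \eqref{eq-nest} they cannot be joined in $K\cap B_{x,\tau}$ either. This proves the claim.

The set $K\cap\{g_y\leq t\}$ is non-empty exactly when $y\in K+t\CW$. By Section~\ref{sec2.3} we conclude that
\[
\one_{K+t\CW}(y)\leq b(t)\leq\one_K(y)+N_0(y)-N_1(y).
\]
Integrating in $y$ and applying the area formula to $\Psi$, we get
\begin{equation}\label{eq-vol}
|K+t\CW|\leq|K|+\int_0^t\int_{\pt K}\one_D(x,\tau)\,Q_x(\tau)\,d\mu_F\,d\tau .
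\end{equation}

\medskip\noindent\emph{Step 3: comparison of the two counts.}
Let $T_x$ be the polynomial of Lemma~\ref{lem-alg} for $\kappa(x)$. We claim that
\begin{equation}\label{eq-point}
\one_D(x,\tau)\,Q_x(\tau)\leq T_x(\tau)+\one_E(x)\,\sigma_m(x)\,\tau^m .
\end{equation}
If $x\in E$, then $(x,\tau)\in D$ unless $Q_x(\tau)=0$. So the left side equals $Q_x(\tau)$, and Lemma~\ref{lem-alg}(1) applies. If $x\notin E$, then $\kappa_1(x)\leq0$ and $(x,\tau)\notin D_1$. In this case Lemma~\ref{lem-alg}(2) applies when $(x,\tau)\in D_0$, and otherwise the left side is $0\leq T_x(\tau)$.

By \eqref{eq-degree}, the integral over $\pt K$ of the right side of \eqref{eq-point} is $S_K(\tau)$. So \eqref{eq-vol} yields \eqref{eq-Steiner}.

\subsection{From volume to capacity}

\begin{lem}\label{lem-cap}
Let $K$ be a compact set and $1<p<n$. Let $S$ be a polynomial of degree $m$ with non-negative coefficients and $S(0)>0$. Suppose that $|K+t\CW|\leq|K|+\int_0^tS$ for all $t\geq0$. Put
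\[
d(y)=\min_{x\in K}F^0(y-x),\quad \Lambda=\int_0^\infty S^{-\frac1{p-1}},\quad\lambda(t)=\frac1\Lambda\int_t^\infty S^{-\frac1{p-1}} .
\]
Then $f=\lambda(d)$ is admissible, $\int F^p(Df)\,dx\leq\Lambda^{1-p}$, and $\Cp_{F,1}(K)\leq S(0)$. If $K$ is smooth and $\Cp_{F,p}(K)=\Lambda^{1-p}$, then $H_F\equiv S'(0)/S(0)$ on $\pt K$.
\end{lem}

\begin{proof}
We have $F(Dd)\leq1$ almost everywhere, and $Dd=0$ almost everywhere on $K$. The function $\eta=|\lambda'|^p$ decreases to zero. By Tonelli's theorem,
\begin{align*}
\int F^p(Df)\,dx&\leq\int_{\{d>0\}}\eta(d)\,dx=\int_0^\infty(-\eta'(t))\,|\{0<d\leq t\}|\,dt\\
&\leq\int_0^\infty(-\eta'(t))\int_0^tS(\tau)\,d\tau\,dt=\int_0^\infty\eta S=\Lambda^{1-p}.
\end{align*}
The test functions $(1-d/t)^+$ with $t\to0$ give $\Cp_{F,1}(K)\leq S(0)$.

In the case of equality $f$ is a minimizer, so it solves the Euler--Lagrange equation outside $K$. In an outer collar of $\pt K$, the function $d$ is smooth and $F(Dd)=1$. There the equation reads $\dv(S(d)^{-1}DF(Dd))=0$. This says that the level set $\{d=t\}$ has anisotropic mean curvature $S'(t)/S(t)$. Now let $t\to0$.
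\end{proof}

Lemma~\ref{lem-cap} with $S=S_K$ proves \eqref{eq-Szego}. If equality holds, then $H_F$ is a non-negative constant on $\pt K$. Each component of $\pt K$ then bounds a Wulff ball. A component enclosing a cavity of $K$ would have $H_F<0$. Since $K$ is connected, it is a Wulff ball. This completes the proof of Theorem~\ref{thm2}. Corollary~\ref{corr1} is the case $n=3$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}

\subsection{The mean radius}

Write $w=w_F(K)$. Let $z\in\pt\W$ have unit normal $\theta$, so that $DF^0(z)=\theta/F(\theta)$. Choose $x\in K$ with $\langle x,\theta\rangle=h_K(\theta)$. By Taylor's formula,
\[
F^0(rz-x)\leq r-\frac{h_K(\theta)}{F(\theta)}+\frac{C_0}r
\]
for large $r$, with $C_0$ independent of $z$. So for large $t$ the convex set $x+t\CW$ contains both the origin and the point $r(z)z$, where
\[
r(z)=t+\frac{h_K(\theta)}{F(\theta)}-\frac{2C_0}t .
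\]
It follows that $K+t\CW$ contains the segment between these two points, for every $z$. In polar coordinates based on $\pt\W$ we obtain
\[
|K+t\CW|\geq\frac1n\int_{\pt\W}r(z)^n\,d\mu_F=|\W|t^n+\omega w\,t^m+O(t^{m-1}).
\]
The right side of \eqref{eq-Steiner} is $|\W|t^n+\frac1m\A_{m-1}(K)\,t^m+O(t^{m-1})$. Comparing the coefficients of $t^m$ and using \eqref{eq-Mac} proves \eqref{eq-width}.

\subsection{The capacity bounds}

Let $C$ be the convex hull of $K$. Let $V_j$ be the mixed volume of $j$ copies of $C$ and $n-j$ copies of $\CW$. Then $V_0=|\W|$ and $V_1=w|\W|$. By the Alexandrov--Fenchel inequalities \cite[Section~7.3]{Sch14}, the sequence $V_j$ is log-concave. Hence $V_j\leq w^j|\W|$, and
\[
|C+t\CW|-|C|=\sum_{j=0}^m\binom njV_j\,t^{n-j}\leq\int_0^t\omega(w+\tau)^m\,d\tau .
\]
Apply Lemma~\ref{lem-cap} to $C$ with $S(t)=\omega(w+t)^m$. Since $K\subset C$, this gives
\begin{equation}\label{eq-capw}
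\Cp_{F,p}(K)\leq c_{n,p}\,\omega\,w^{n-p},\qquad \Cp_{F,1}(K)\leq\omega\,w^m .
\end{equation}
The first inequality and \eqref{eq-width} prove \eqref{eq-areafree}.

Now take $q=m$ in \eqref{eq-main}. If $p\leq m$, Theorem~\ref{thm1} applies. If $p>m$, the exponent of $\Cp_{F,1}(K)$ is negative. So \eqref{eq-width} and \eqref{eq-capw} give
\[
\M_{m-1}(K)^{\frac{p-1}{m-1}}\,\Cp_{F,1}(K)^{\frac{m-p}{m-1}}\geq\omega\,w^{\frac{p-1+m(m-p)}{m-1}}=\omega\,w^{n-p}\geq\frac{\Cp_{F,p}(K)}{c_{n,p}} .
\]

Finally, assume that $\R^n\setminus K$ is connected. Equality in \eqref{eq-areafree}, or in \eqref{eq-main} with $q=m<p$, forces equality in the first inequality of \eqref{eq-capw}. The test function of Lemma~\ref{lem-cap} for $C$ is then the $p$-capacitary potential of $K$. It equals $1$ on $C$, while the potential is less than $1$ outside $K$. Hence $K=C$. By Lemma~\ref{lem-cap}, $H_F$ is constant, so $K$ is a Wulff ball. \qed

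\section{Proof of Theorem \ref{thm4}}\label{sec6}

\subsection{Sufficiency}

For (1) this is Theorem~\ref{thm1}. For (2), let $K$ be $F$-mean convex and star-shaped about the origin. We first check that
\begin{equation}\label{eq-outer}
\Cp_{F,1}(K)=|\pt K|_F .
\end{equation}
The inequality $\leq$ holds for every smooth compact set, by the test functions $(1-d/t)^+$. For the converse, extend $\nu_F$ to a $0$-homogeneous vector field $Z$. Then $F^0(Z)=1$. Also $\dv Z>0$, since it is the anisotropic mean curvature of the dilates of $\pt K$. If $\phi\geq0$ is Lipschitz with compact support and $\phi\geq1$ on $K$, then
\[
\int F(D\phi)\,dx\geq-\int_{\R^n\setminus K}\langle D\phi,Z\rangle\,dx\geq\int_{\pt K}\phi\,d\mu_F\geq|\pt K|_F .
\]
This proves \eqref{eq-outer}. So \eqref{eq-LX} holds for $q\geq\max\{2,p\}$ by Theorem~\ref{thm1}, and for $q=m$ by Theorem~\ref{thm3}. The right side of \eqref{eq-LX} is non-decreasing in $q$, so the inequality also holds for all $q\geq m$. This covers the range in (2).

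\subsection{Necessity}

In each of the following cases we find sets for which the ratio of the left side of \eqref{eq-main} to its right side is unbounded. In Cases 1 and 2 the sets are star-shaped and $F$-mean convex, so \eqref{eq-outer} applies to them. Cases 1 and 2 prove the necessity in (2). Cases 1 and 3 prove it in (1).

\medskip\noindent\emph{Case 1: $q<2$.}
Let $K_j$ be smooth convex bodies of positive curvature that converge to a cube. Their capacities $\Cp_{F,p}$ and $\Cp_{F,1}$ stay between two positive constants. Let $H$ be the Euclidean mean curvature, so that $0<H_F\leq CH$. Let $N_\delta$ be the $\delta$-neighbourhood of the $(n-2)$-skeleton of the cube. By the weak continuity of curvature measures \cite[Section~4.2]{Sch14},
\[
\int_{\pt K_j}H\,d\mu\leq C,\qquad \int_{\pt K_j\setminus N_\delta}H\,d\mu\to0,\qquad\limsup_{j\to\infty}\mu(\pt K_j\cap N_\delta)\leq C\delta .
\]
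H\"older's inequality on the two pieces gives $\limsup_j\M_{q-1}(K_j)\leq C\delta^{2-q}$ for every small $\delta$. Thus $\M_{q-1}(K_j)\to0$.

\medskip\noindent\emph{Case 2: $2\leq q<\min\{p,m\}$.}
Choose $s$ with $q<s<\min\{p,m\}$, and put $\beta=1/(m-s)$. For $L\geq1$ and a small fixed $\epsilon>0$, define
\begin{gather*}
\varphi(z)=\epsilon^2(1+z^2)^{-\beta}(1-z^2/L^2),\\
K_L=\{(y,z)\in\R^m\times[-L,L]:|y|^2\leq\varphi(z)\}.
\end{gather*}
The set $K_L$ is smooth because $\varphi'(\pm L)\neq0$. It is star-shaped because $2\varphi-z\varphi'>0$ on $[-L,L]$.

Put $\rho=\sqrt\varphi$. The Euclidean principal curvatures of $\pt K_L$ are
\[
k=\frac1{\rho\sqrt{1+\rho'^2}}\quad(m-1\text{ times}),\qquad k\cdot\frac{\rho'^2-\varphi''/2}{1+\rho'^2}.
\]
We have $|\varphi''|\leq C\epsilon^2$ on $[-L,L]$, uniformly in $L$. So for small $\epsilon$ the last curvature lies between $-C\epsilon^2k$ and $k$. The eigenvalues of $A_F$ lie between two positive constants. We can therefore fix $\epsilon$ so that $ck\leq H_F\leq Ck$ for all $L$, with $c>0$. Since $k=(\varphi+\varphi'^2/4)^{-1/2}$ is positive also at the two tips, $K_L$ is $F$-mean convex.

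As $q\geq2$ and $\beta(m-q)>1$, we have
\[
\M_{q-1}(K_L)\leq C\int_{-L}^L\rho^{m-q}(1+\rho'^2)^{1-\frac q2}\,dz\leq C\int_\R(1+z^2)^{-\frac{\beta(m-q)}2}\,dz<\infty .
\]
Also $\Cp_{F,1}(K_L)\geq\Cp_{F,1}(K_1)>0$ and $q<p$. So the right side of \eqref{eq-main} is bounded in $L$.

On the other hand, a ball of radius $\rho$ in $\R^m$ has $s$-capacity $c\rho^{m-s}$. Restricting a test function to the slices $\{z=\text{const}\}$ gives
\[
\Cp_{F,s}(K_L)\geq c\int_{-L}^L\rho^{m-s}\,dz\geq c'\int_{-L/2}^{L/2}\frac{dz}{\sqrt{1+z^2}}\longrightarrow\infty .
\]
If $\phi$ is a test function, so is $|\phi|^a$ with $a=\frac{p(n-s)}{s(n-p)}>1$. The H\"older and Sobolev inequalities give $\|D|\phi|^a\|_{L^s}\leq C\|D\phi\|_{L^p}^a$. Hence $\Cp_{F,s}\leq C\,\Cp_{F,p}^{(n-s)/(n-p)}$, and so $\Cp_{F,p}(K_L)\to\infty$.

\medskip\noindent\emph{Case 3: $q<p$.}
For small $r>0$ let $N=\lfloor r^{q-n}\rfloor$. Let $K$ be the disjoint union of $\CW$ and $N$ Wulff balls of radius $r$. We place the latter at the centres of disjoint Euclidean balls $B_1,\dots,B_N$ of large radius $R$. Then $\M_{q-1}(K)\leq2\omega$ and $\Cp_{F,1}(K)\geq\omega$. So the right side of \eqref{eq-main} is bounded.

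Let $\phi$ be a test function for $K$. If its mean over some $B_j$ is at least $1/2$, the Sobolev inequality gives $\int|D\phi|^p\geq cR^{n-p}$. Otherwise the Sobolev--Poincar\'e inequality gives $\int_{B_j}|D\phi|^p\geq cr^{n-p}$ for every $j$. Thus
\[
\Cp_{F,p}(K)\geq c\min\{R^{n-p},Nr^{n-p}\}.
\]
This tends to infinity as $r\to0$ and $R\to\infty$, because $Nr^{n-p}$ is comparable to $r^{q-p}$. \qed

\end{document}
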